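\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DR}{\dot{\R}}
\newcommand{\RHO}{\varrho}
\newcommand{\BM}{{\boldsymbol{m}}}
\newcommand{\BU}{{\boldsymbol{u}}}
\newcommand{\BV}{{\boldsymbol{v}}}
\newcommand{\ONE}{\boldsymbol{1}}
\newcommand{\BFX}{\mathfrak{X}}
\newcommand{\FX}{\mathfrak{x}}
\newcommand{\BALL}{\mathcal{B}}
\newcommand{\TEST}{\mathcal{D}}
\newcommand{\OBS}{\mathcal{F}}
\newcommand{\CAND}{\mathcal{K}}
\newcommand{\RLX}{\mathcal{R}}
\newcommand{\LEB}{\mathcal{L}}
\newcommand{\FLUX}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
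\newcommand{\LS}{\leqslant}
\newcommand{\GS}{\geqslant}
\newcommand{\PREC}{\preccurlyeq}
\DeclareMathOperator{\TRACE}{tr}
\DeclareMathOperator{\LIP}{Lip}

\numberwithin{equation}{section}

\title[Minimal acceleration by convex separation]
  {Minimal acceleration for the isentropic Euler equations by convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Westdickenberg's theorem that the isentropic Euler
equations on $\R^d$ have dissipative solutions of minimal acceleration. No
approximate solutions are constructed. Existence follows from one separation
argument in space-time, which needs only an explicit competitor for each test
function. A minimal element is then found by minimizing a single functional.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

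\section{Introduction}

We consider the Cauchy problem for the isentropic Euler equations
\begin{equation}
  \left.\begin{array}{r}
    \partial_t\RHO + \nabla\cdot\BM = 0
\\[1ex]
    \partial_t\BM + \nabla\cdot(\BM\otimes\BM/\RHO) + \nabla P(\RHO) = 0
  \end{array}\right\}
  \quad\text{in $Q := [0,\infty)\times\R^d$,}
\label{E:EULER}
\end{equation}
with density $\RHO$, momentum $\BM=\RHO\BU$, and any $d\GS 1$. Internal energy
and pressure are
\[
  U(\RHO) := \kappa\RHO^\gamma,
  \quad
  P(\RHO) := U'(\RHO)\RHO-U(\RHO) = (\gamma-1)U(\RHO),
\]
where $\kappa>0$ and $\gamma>1$. We abbreviate $z=(\RHO,\BM)$ and write
\[
  H(z) := \frac{|\BM|^2}{2\RHO} + U(\RHO)
\]
for the energy density. The initial data $\bar z=(\bar\RHO,\bar\RHO\bar\BU)$ is
fixed throughout. We assume that $\bar\RHO$ is a probability density and that
\begin{equation}
  \bar E := \int_{\R^d} H(\bar z)\,dx < \infty,
  \quad
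  \bar M := \bigg(\int_{\R^d} |x|^2\bar\RHO\,dx\bigg)^{1/2} < \infty.
\label{E:DATA}
\end{equation}
Vacuum is allowed. Note that $\bar E>0$.

\subsection*{Dissipative solutions}

In \cite{W}, a dissipative solution is a pair $(\epsilon,\nu)$ of Young measures
that obeys an energy inequality and solves \eqref{E:EULER} with the averaged
momentum flux
\begin{equation}
  \FLUX := [\BM\otimes\BM/\RHO]_\nu + [P(\RHO)]_\epsilon\,\ONE.
\label{E:FLUX}
\end{equation}
The brackets denote pairing with the Young measures. The complete list of
requirements is recalled in Definition~\ref{D:DISSI}. Let $S$ be the set of
dissipative solutions with initial data $\bar z$.

Solutions of this kind are usually obtained as limits of approximations. In
\cite{W} these come from the variational time discretization of Cavalletti,
Sedjro, and Westdickenberg \cite{CSW}, which minimizes over monotone transport
maps. On the torus, Breit, Feireisl, and Hofmanov\'a \cite{BFH} use a viscous
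regularization. The work closest to ours is that of Eiter and Lasarzik
\cite{EL}, also on the torus; see \cite{ELS} for an abstract version. They
discretize time and apply a minimax theorem in every step. The limit is an
energy-variational solution, from which defect measures are recovered by a
separate argument; see also \cite{ELW}.

We show that approximation can be avoided altogether. The equations are affine
in the Young measures, and the energy bound confines these to a compact convex
set. By separation, it is then enough to treat \emph{one test function $\Phi$ at
a time}: we need some curve $t\mapsto z_t$ of energy at most $\bar E$ whose
residual in the weak form of \eqref{E:EULER} is non-positive for this $\Phi$. We
take
\[
  z_t := \text{a maximizer of } w\mapsto\int_{\R^d}\Phi(t,x)\cdot w(x)\,dx
  \text{ subject to } \int_{\R^d}H(w)\,dx\LS\bar E.
\]
This maximizer is explicit. Its flux term is a divergence in $x$, and the term
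with $\partial_t\Phi$ is the derivative of the maximal value $\sigma(t)$. The
residual therefore equals $\int\Phi(0,x)\cdot\bar z\,dx-\sigma(0)$, which is
non-positive because $\bar z$ has energy $\bar E$.

\subsection*{Minimal acceleration}

The acceleration of $(\epsilon,\nu)\in S$ is the bounded function
\[
  a(t|\epsilon,\nu) := \int_{\DR^d}\TRACE\FLUX(t,dx),
\]
where $\DR^d$ is the one-point compactification of $\R^d$.

\begin{definition}
For two elements of $S$, we write $(\tilde\epsilon,\tilde\nu)\PREC(\epsilon,\nu)$
if $a(t|\tilde\epsilon,\tilde\nu)\LS a(t|\epsilon,\nu)$ for a.e.\ $t\GS 0$.
\end{definition}

The following is \cite[Theorem~1.3]{W}.

\begin{theorem}[Westdickenberg]\label{T:MAIN}
For all initial data satisfying \eqref{E:DATA}, the set $S$ is non-empty and has
a minimal element $(\check\epsilon,\check\nu)$. That is, every
$(\epsilon,\nu)\in S$ that is comparable to $(\check\epsilon,\check\nu)$ under
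$\PREC$ satisfies
\[
  a(t|\check\epsilon,\check\nu)\LS a(t|\epsilon,\nu)
  \quad\text{for a.e.\ $t\GS 0$.}
\]
\end{theorem}

We work with a set $\RLX$ of relaxed solutions, which is compact because it is
defined by closed conditions. It is non-empty by the argument above
(Proposition~\ref{P:EXIST}), and each of its elements gives a dissipative
solution with the same flux (Lemma~\ref{L:COMPLETE}). In Section~\ref{S:MA} we
minimize the weighted acceleration $\int_0^\infty e^{-t}a\,dt$ over $\RLX$.

\begin{remark}
Several ingredients are borrowed. The identity \eqref{E:DIV} is the flux
potential in entropy variables, which goes back to Godunov \cite{G}. The idea of
using it in a minimax argument, with the test function rescaled to match a given
energy level, is due to Eiter and Lasarzik \cite[Theorem~3.12]{EL}. Convex
duality in space-time has been applied to the Euler equations by Brenier
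\cite{B} and Vorotnikov \cite{V}, who study the resulting dual problems. The
exponential weight as a source of minimal elements is taken from \cite{BFH}; see
also \cite{FJL}. Its relevance for the acceleration is pointed out in
\cite[Remark~1.6]{W}. What we have not found in the literature is the use of the
maximal value $\sigma(t)$ to absorb the time derivative. This is the step that
removes the discretization and the passage to the limit.
\end{remark}

\begin{remark}
From \cite{W} we take only definitions, and we use no existence or stability
result for \eqref{E:EULER}. The proof needs no time interpolation, consistency
estimate, Arzel\`a--Ascoli or Helly theorem, auxiliary Young measure, or maximal
chain. Apart from basic measure theory and functional analysis, it relies on one
textbook fact, Theorem~\ref{T:AGS}, which serves only to check the Wasserstein
bound listed in Definition~\ref{D:DISSI}.
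\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compact Convex Sets}

We need the following classical special case of the minimax theorem.

\begin{lemma}\label{L:SEP}
Let $K$ be a compact convex subset of a Hausdorff topological vector space. Let
$\ell_v\colon K\to\R$ be continuous affine functions that depend linearly on a
parameter $v$ in a real vector space. If each $\ell_v$ is non-positive at some
point of $K$, then the $\ell_v$ have a common zero in $K$.
\end{lemma}

\begin{proof}
By compactness, it suffices to find a common zero of finitely many functions
$\ell_{v_1},\ldots,\ell_{v_n}$. Together they map $K$ onto a compact convex set
$C\subset\R^n$. Let $b$ be the point of $C$ closest to the origin. Then $b\cdot
y\GS|b|^2$ for all $y\in C$. In other words, $\ell_v\GS|b|^2$ on $K$ for
$v:=\sum_i b_iv_i$. The assumption forces $b=0$.
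\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dissipative Solutions}

A subscript $t$ denotes the value at time $t$, and $\LEB$ is the Lebesgue
measure on $Q$. Symmetric matrices are ordered as quadratic forms. Let
$X:=(0,\infty)\times\R^d$, and let $\OBS$ be the space of functions on $X$
spanned by the components of
\[
  \RHO,\quad \BM,\quad \BM\otimes\BM/\RHO,\quad P(\RHO).
\]
It contains $U$, $H$, and $h:=\RHO+H$. We put $f(0):=0$ for all $f\in\OBS$.

For $s\in\R$, the supremum in $U^*(s):=\sup_{r\GS0}(sr-U(r))$ is attained at
$r=g(s):=(s_+/(\kappa\gamma))^{1/(\gamma-1)}$. The function $U^*$ is of class
$C^1$, and
\begin{equation}
  (U^*)'=g,
  \quad
  U^*=P\circ g,
  \quad
  U(r)=\sup_{s\in\R}\big(sr-U^*(s)\big)\quad\text{for $r\GS0$.}
\label{E:LEGENDRE}
\end{equation}

\subsection{A Priori Bounds}

We define the energy ball
\[
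  \BALL := \bigg\{ z\colon\R^d\to X\cup\{0\}\text{ measurable}\colon
    \int_{\R^d}H(z)\,dx\LS\bar E \bigg\}.
\]
By H\"older's inequality, it is bounded in the reflexive space $L^\gamma\times
L^p$, where $p:=2\gamma/(\gamma+1)$. It is convex and closed because $H$,
extended by $+\infty$ outside $X\cup\{0\}$, is convex and lower semicontinuous.
Hence $\BALL$ is \emph{weakly compact}. Let
\[
  c:=(2\bar E)^{1/2},
  \quad
  M(t):=\bar M+ct.
\]
Every $z\in\BALL$ has the form $(\RHO,\RHO\BU)$ with $\|\BU\|_{L^2(\RHO)}\LS c$.

\begin{lemma}\label{L:MOMENT}
Let $t\mapsto z_t\in\BALL$ be weakly continuous, with $z_0=\bar z$ and
$\partial_t\RHO+\nabla\cdot\BM=0$ in distributions. Then for all $t\GS0$ the
function $\RHO_t$ is a probability density, and
\begin{equation}
  \int_{\R^d}|x|^2\RHO_t\,dx\LS M(t)^2,
  \quad
  \int_{\R^d}(1+|x|)\,|\BM_t|\,dx\LS c\,\big(1+M(t)\big).
\label{E:MOMENT}
\end{equation}
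\end{lemma}

\begin{proof}
For $\psi\in C^\infty_c(\R^d)$ let $y(t):=\int\psi^2\RHO_t\,dx$. The continuity
equation and the Cauchy--Schwarz inequality give $|y'|\LS2c\LIP(\psi)\sqrt y$,
and so
\[
  \Big|\,\|\psi\|_{L^2(\RHO_t)}-\|\psi\|_{L^2(\bar\RHO)}\Big|
    \LS ct\LIP(\psi).
\]
By mollification, this holds for all Lipschitz $\psi$ with compact support. We
insert $(1-|x|/R)_+$ and $\min\{|x|,(R-|x|)_+\}$, and let $R\to\infty$. By
monotone convergence, the first choice shows that $\RHO_t$ has mass one, and the
second gives the first bound in \eqref{E:MOMENT}. The other bound follows by the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Time Regularity}

Let $\mathscr P_2(\R^d)$ be the set of probability measures with finite second
moment, and $\mathrm W_2$ the quadratic Wasserstein distance on it. Momenta are
compared in the bounded Lipschitz norm
\[
  \|\BM\|_{\mathrm{BL}^*} := \sup\bigg\{\int_{\R^d}\zeta\cdot\BM\,dx\colon
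    \|\zeta\|_{L^\infty}+\LIP(\zeta)\LS1\bigg\}.
\]

\begin{theorem}[{\cite[Theorem~8.3.1]{AGS}}]\label{T:AGS}
Let $t\mapsto\RHO_t\in\mathscr P_2(\R^d)$ be narrowly continuous on
$[0,\infty)$. Suppose that $\partial_t\RHO+\nabla\cdot(\RHO\BU)=0$ in
distributions, for a Borel field $\BU$ with $\|\BU_t\|_{L^2(\RHO_t)}\LS c$ for
a.e.\ $t$. Then $\mathrm W_2(\RHO_t,\RHO_\tau)\LS c|t-\tau|$ for all
$t,\tau\GS0$.
\end{theorem}

In \cite{AGS} the time interval is open. The endpoint $t=0$ can be included
since $\mathrm W_2$ is narrowly lower semicontinuous.

\subsection{Young Measures}

Let $\BFX$ be the compactification of $X$ used in \cite{W}, which is generated
by $C_0(X)$ and the bounded functions $f/h$ with $f\in\OBS$. We only use that
$\BFX$ is compact and metrizable, that $X$ is dense in it, and that each $f/h$
extends continuously to $\BFX$.

A \emph{Young measure} is a weakly measurable, essentially bounded family
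$(\mu_t)_{t\GS0}$ of finite non-negative measures on $\DR^d\times\BFX$. We
identify it with $\mu=\mu_t\,dt$ and put
\[
  [f]_\mu(t,dx) := \int_\BFX\frac{f}{h}(\FX)\,\mu_t(dx,d\FX)
  \quad\text{for $f\in\OBS$.}
\]
In the same way, if $\mu$ is any non-negative Radon measure on $Q\times\BFX$,
then $[f]_\mu$ denotes the projection of $(f/h)\mu$ to $Q$. This pairing is
linear in $f$, and $f\GS0$ on $X$ implies $[f]_\mu\GS0$. As $\BFX$ is compact,
$\mu\mapsto[f]_\mu$ is continuous in the \emph{vague} topology, that is, in
duality with continuous functions of compact support.

Let $\CAND$ be the set of non-negative Radon measures $\mu$ on $Q\times\BFX$
with
\begin{align}
  [H]_\mu(I\times\R^d) &\LS \bar E\,|I|
    &&\text{for all relatively open $I\subset[0,\infty)$,}
\label{E:K1}\\
  s[\RHO]_\mu-U^*(s)\,\LEB &\LS [U]_\mu
    &&\text{for all $s\in\R$.}
\label{E:K2}
\end{align}
Both conditions are convex and vaguely closed; for \eqref{E:K1}, recall that the
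mass of an open set is lower semicontinuous. Taking $s=1$ in \eqref{E:K2}, we
find that the projection of $\mu$ to $Q$ satisfies
\[
  [h]_\mu = [\RHO]_\mu+[H]_\mu \LS U^*(1)\,\LEB+2[H]_\mu.
\]
Thus the measures in $\CAND$ are uniformly bounded on each compact set, and
$\CAND$ is \emph{convex and vaguely compact}.

\subsection{Global Existence}

Given $(\epsilon,\nu)$, we define $\FLUX$ by \eqref{E:FLUX} and collect the two
fluxes in $\FF:=([\BM]_\nu,\FLUX)$. For a test function $\Psi=(\phi,\zeta)$ with
values in $\R\times\R^d$, we write
$\nabla\Psi:\FF:=\nabla\phi\cdot[\BM]_\nu+\nabla\zeta:\FLUX$. In this notation,
\cite[Definition~3.6]{W} reads as follows.

\begin{definition}[Dissipative Solutions]\label{D:DISSI}
A pair $(\epsilon,\nu)$ of Young measures belongs to $S$ if there is a curve
$z=(\RHO,\BM)\in L^\infty([0,\infty);L^\gamma\times L^p)$ with the properties
below, where $\mu$ stands for both $\epsilon$ and $\nu$.
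\begin{enumerate}[label=(\arabic*)]
\item\label{I:MOM}
For all $t$, we have $\RHO_t\in\mathscr P_2(\R^d)$ and \eqref{E:MOMENT} holds.
\item\label{I:EPS}
$E(t):=\int_{\DR^d}[H]_\epsilon(t,dx)$ is non-increasing and at most $\bar E$.
\item\label{I:NU}
$\int_{\DR^d}[H]_\nu(t,dx)\LS E(t)$ for a.e.\ $t$.
\item\label{I:LIP}
With a constant $L=L(d,\gamma)$, we have for all $t,\tau$ that
\[
  \mathrm W_2(\RHO_t,\RHO_\tau)\LS c|t-\tau|,
  \quad
  \|\BM_t-\BM_\tau\|_{\mathrm{BL}^*}\LS L\bar E|t-\tau|.
\]
\item\label{I:VEL}
$\BM_t=\RHO_t\BU_t$ with $\BU_t\in L^2(\RHO_t)$ for all $t$.
\item\label{I:COMP}
$[z]_\mu(t,dx)=z_t\,dx$ for a.e.\ $t$.
\item\label{I:DEF}
The defect measures are non-negative: for a.e.\ $t$,
\[
  [\BM\otimes\BM/\RHO]_\mu(t,dx)\GS\RHO_t\BU_t\otimes\BU_t\,dx,
  \quad
  [P]_\mu(t,dx)\GS P(\RHO_t)\,dx.
\]
\item\label{I:INIT}
$z_0=\bar z$.
\item\label{I:PDE}
For all $\eta\in C^1_c([0,\infty))$ and all $\Psi\in C^1(\R^d;\R^{1+d})$ whose
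gradient extends continuously to $\DR^d$,
\[
  \eta(0)\int_{\R^d}\Psi\cdot\bar z\,dx
  +\int_0^\infty\bigg(\eta'\int_{\R^d}\Psi\cdot z_t\,dx
  +\eta\int_{\DR^d}\nabla\Psi:\FF(t,dx)\bigg)\,dt=0.
\]
\end{enumerate}
\end{definition}

We now retain only conditions that are evidently closed. Let $\TEST$ be the
linear span of the products $\eta(t)\Psi(x)$ with $\eta\in C^1_c([0,\infty))$
and $\Psi\in C^1_c(\R^d;\R^{1+d})$. For $\Phi\in\TEST$ and
$\epsilon,\nu\in\CAND$, consider the residual
\[
  \ell_\Phi(\epsilon,\nu) := \int_{\R^d}\Phi_0\cdot\bar z\,dx
    +\int_Q\partial_t\Phi\cdot[z]_\nu+\int_Q\nabla\Phi:\FF.
\]
It is linear in $\Phi$, and affine and vaguely continuous in $(\epsilon,\nu)$.

\begin{definition}[Relaxed Solutions]
Let $\RLX$ be the set of $(\epsilon,\nu)\in\CAND\times\CAND$ with
$[z]_\epsilon=[z]_\nu$ and $\ell_\Phi(\epsilon,\nu)=0$ for all $\Phi\in\TEST$.
\end{definition}

\begin{remark}\label{R:RESTRICT}
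The restriction of a dissipative solution to $Q\times\BFX$ lies in $\RLX$.
Indeed \ref{I:EPS} and \ref{I:NU} give \eqref{E:K1}, while \ref{I:COMP},
\ref{I:DEF}, and \eqref{E:LEGENDRE} give \eqref{E:K2}. The remaining conditions
follow from \ref{I:COMP} and \ref{I:PDE}.
\end{remark}

\begin{proposition}\label{P:EXIST}
The set $\RLX$ is compact and non-empty.
\end{proposition}

\begin{proof}
Compactness is clear, since $\RLX$ is closed in $\CAND\times\CAND$. We look for
an element of the form $(\mu,\mu)$. By Lemma~\ref{L:SEP}, it suffices to fix
$\Phi=(\phi,\zeta)\in\TEST$ and to find one $\mu\in\CAND$ with
$\ell_\Phi(\mu,\mu)\LS0$.

\medskip

\textbf{Step~1.} For $\lambda\GS0$ we define on $Q$ the functions
\[
  \BU^\lambda:=\lambda\zeta,
  \quad
  s^\lambda:=\lambda\phi+\tfrac12|\BU^\lambda|^2,
  \quad
  \RHO^\lambda:=g(s^\lambda),
  \quad
  z^\lambda:=(\RHO^\lambda,\RHO^\lambda\BU^\lambda).
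\]
They are continuous in $(\lambda,t,x)$ and vanish where $\Phi$ does. For any
state $w=(r,r\BV)$ in $X\cup\{0\}$, completing the square gives
\begin{equation}
  \lambda\Phi\cdot w-H(w)
    = s^\lambda r-U(r)-\tfrac12r|\BV-\BU^\lambda|^2
    \LS \lambda\Phi\cdot z^\lambda-H(z^\lambda).
\label{E:MAX}
\end{equation}
Let $F(z):=(\BM,\BM\otimes\BM/\RHO+P(\RHO)\ONE)$ be the flux in \eqref{E:EULER}.
By \eqref{E:LEGENDRE},
\begin{equation}
  \lambda\nabla\Phi:F(z^\lambda)
    = \RHO^\lambda\BU^\lambda\cdot\nabla s^\lambda
      +P(\RHO^\lambda)\,\nabla\cdot\BU^\lambda
    = \nabla\cdot\big(U^*(s^\lambda)\,\BU^\lambda\big).
\label{E:DIV}
\end{equation}

\medskip

\textbf{Step~2.} We claim that there is a Borel map $z$ on $Q$ such that, for
every $t$, we have $z_t\in\BALL$ and
\begin{equation}
  \int_{\R^d}\Phi_t\cdot z_t\,dx
    = \sigma(t) := \max_{w\in\BALL}\int_{\R^d}\Phi_t\cdot w\,dx,
  \quad
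  \int_{\R^d}\nabla\Phi_t:F(z_t)\,dx=0.
\label{E:CLAIM}
\end{equation}
The energy $\int H(z^\lambda_t)\,dx$ is continuous in $(\lambda,t)$ and vanishes
for $\lambda=0$. Therefore
\[
  \lambda(t) := \inf\bigg\{\lambda>0\colon
    \int_{\R^d}H(z^\lambda_t)\,dx>\bar E\bigg\}
\]
takes values in $(0,\infty]$ and is upper semicontinuous, hence Borel.

If $\lambda(t)<\infty$, let $z_t:=z_t^{\lambda(t)}$. Its energy is exactly $\bar
E$, so \eqref{E:CLAIM} follows by integrating \eqref{E:MAX} and \eqref{E:DIV}
over $\R^d$ and dividing by $\lambda(t)$.

If $\lambda(t)=\infty$, let $z_t:=0$. On the open set where $\zeta_t\neq0$ or
$\phi_t>0$, we have $\RHO^\lambda_t\to\infty$ as $\lambda\to\infty$. Since the
energy stays bounded, Fatou's lemma shows that this set is empty. Thus
$\Phi_t\cdot w\LS0$ for all $w\in\BALL$, and \eqref{E:CLAIM} holds again.

\medskip

\textbf{Step~3.} Let $\mu$ be the image of the measure $h(z)\LEB$, which is
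concentrated on $\{z\neq0\}$, under $(t,x)\mapsto(t,x,z_t(x))$. Then
$[f]_\mu=f(z)\LEB$ for all $f\in\OBS$. In particular $\mu\in\CAND$, by
$z_t\in\BALL$ and \eqref{E:LEGENDRE}.

The function $\sigma$ vanishes for large $t$. It is Lipschitz continuous because
$\Phi\in C^1_c$ and $\BALL$ is bounded. For fixed $t>0$, the function
\[
  \tau\mapsto\sigma(\tau)-\int_{\R^d}\Phi_\tau\cdot z_t\,dx
\]
is non-negative and vanishes at $\tau=t$. Hence $\sigma'(t)=\int\partial_t\Phi_t
\cdot z_t\,dx$ wherever $\sigma$ is differentiable. Using \eqref{E:CLAIM} and
$\bar z\in\BALL$, we conclude that
\[
  \ell_\Phi(\mu,\mu)
    = \int_{\R^d}\Phi_0\cdot\bar z\,dx+\int_0^\infty\sigma'(t)\,dt
    = \int_{\R^d}\Phi_0\cdot\bar z\,dx-\sigma(0)
    \LS 0.
  \qedhere
\]
\end{proof}

\subsection{Properties}

It remains to recover the parts of Definition~\ref{D:DISSI} that were dropped.

\begin{lemma}\label{L:COMPLETE}
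Let $(\epsilon,\nu)\in\RLX$. Then $\epsilon$ and $\nu$, extended by zero to
$x=\infty$, are Young measures. By adding to $\epsilon$ a measure carried by
$x=\infty$, one obtains a dissipative solution with the same momentum flux
$\FLUX$.
\end{lemma}

\begin{proof}
Let $\mu$ be either of $\epsilon,\nu$. We have $\FLUX\GS0$ and
$\TRACE\FLUX\LS2[H]_\nu+d(\gamma-1)[H]_\epsilon$. By \eqref{E:K1}, it follows
for every interval $I$ that
\begin{equation}
  \TRACE\FLUX(I\times\R^d)\LS L\bar E\,|I|,
  \quad\text{where $L:=2+d(\gamma-1)$.}
\label{E:TRACE}
\end{equation}

\medskip

\textbf{Step~1.} We first identify density and momentum. For $s\in\R$ and
$\xi\in\R^d$, the function $(\xi\cdot\BM-s\RHO)^2/\RHO$ is non-negative and
belongs to $\OBS$. Therefore
\begin{equation}
  2s\,\xi\cdot[\BM]_\mu-s^2[\RHO]_\mu
    \LS \xi\cdot[\BM\otimes\BM/\RHO]_\mu\,\xi.
\label{E:SQUARE}
\end{equation}
Evaluate \eqref{E:K2} and \eqref{E:SQUARE} on a bounded $\LEB$-null set and let
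$s\to\pm\infty$. This shows that first $[\RHO]_\mu$, and then $[\BM]_\mu$,
vanishes there. Thus $[z]_\epsilon=[z]_\nu$ has a Lebesgue density, which we
call $z=(\RHO,\BM)$. Outside one null set, the densities of the absolutely
continuous parts satisfy \eqref{E:K2} and \eqref{E:SQUARE} for all rational
$s,\xi$, hence for all $s,\xi$. We take the supremum over $s$. Since the
singular parts of the right-hand sides are non-negative, we find that $\BM=0$
a.e.\ on $\{\RHO=0\}$ and
\begin{equation}
  U(\RHO)\,\LEB\LS[U]_\mu,
  \quad
  (\BM\otimes\BM/\RHO)\,\LEB\LS[\BM\otimes\BM/\RHO]_\mu.
\label{E:JENSEN}
\end{equation}
Together with \eqref{E:K1}, this implies $z_t\in\BALL$ for a.e.\ $t$.

\medskip

\textbf{Step~2.} Next we choose a representative in time. Let $\Psi\in
C^1_c(\R^d;\R^{1+d})$. As $\ell_{\eta\Psi}(\epsilon,\nu)=0$ for all $\eta$, we
have for a.e.\ $t$ that
\begin{equation}
  \int_{\R^d}\Psi\cdot z_t\,dx
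    = \int_{\R^d}\Psi\cdot\bar z\,dx+\int_{[0,t]\times\R^d}\nabla\Psi:\FF.
\label{E:INTEGRAL}
\end{equation}
By separability, the exceptional set can be chosen independent of $\Psi$. The
right-hand side is continuous in $t$, by Step~1 and \eqref{E:TRACE}. Since
$\BALL$ is weakly compact, we can redefine $z_t$ at the exceptional times as the
weak limit along good times. Then $t\mapsto z_t\in\BALL$ is weakly continuous
and \eqref{E:INTEGRAL} holds for all $t$. This gives \ref{I:VEL} and
\ref{I:INIT}, and Lemma~\ref{L:MOMENT} gives \ref{I:MOM}. A weakly continuous
curve of probability densities is narrowly continuous, so Theorem~\ref{T:AGS}
yields the first bound in \ref{I:LIP}.

\medskip

\textbf{Step~3.} Now let $\Psi\in C^1(\R^d;\R^{1+d})$ have bounded gradient. We
apply \eqref{E:INTEGRAL} to $\chi(x/R)\Psi(x)$, where $\chi\in C^1_c(\R^d)$
equals one near the origin. Since $\Psi$ grows at most linearly, the gradients
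of these functions are bounded uniformly in $R\GS1$. They converge pointwise to
$\nabla\Psi$ as $R\to\infty$. By \eqref{E:MOMENT}, \eqref{E:TRACE}, and
dominated convergence, \eqref{E:INTEGRAL} holds for $\Psi$ itself. Multiplying
by $\eta'(t)$ and integrating, we obtain the identity in \ref{I:PDE}, with $\FF$
extended by zero to $x=\infty$. For $\Psi=(0,\zeta)$, we use $\FLUX\GS0$ and
\eqref{E:TRACE} to get
\[
  \bigg|\int_{\R^d}\zeta\cdot(\BM_t-\BM_\tau)\,dx\bigg|
    \LS \LIP(\zeta)\,L\bar E\,|t-\tau|.
\]
This extends to bounded Lipschitz $\zeta$ by mollification, which completes
\ref{I:LIP}.

\medskip

\textbf{Step~4.} Because $\RHO_t$ has mass one, we have
$\mu(I\times\R^d\times\BFX)\LS(1+\bar E)|I|$ for all intervals $I$. By
disintegration, $\mu=\mu_t\,dt$ is a Young measure. Slicing $[z]_\mu=z\LEB$ and
\eqref{E:JENSEN} in time gives \ref{I:COMP} and \ref{I:DEF}. Slicing
\eqref{E:K1} gives
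\[
  E_\mu(t):=\int_{\R^d}[H]_\mu(t,dx)\LS\bar E
\]
for a.e.\ $t$, and for all $t$ after setting $\mu_t:=0$ on a null set.

Only \ref{I:EPS} and \ref{I:NU} are left. Let $\FX_*\in\BFX$ be a cluster point
of the states $(1,k\xi)$ as $k\to\infty$, for a fixed unit vector $\xi$. At
$\FX_*$ we have $z/h=0$, $P/h=0$, and $H/h=1$. We replace $\epsilon_t$ by
\begin{equation}
  \epsilon_t+\big(\bar E-E_\epsilon(t)\big)\,\delta_{(\infty,\FX_*)}.
\label{E:FILL}
\end{equation}
This leaves $[z]_\epsilon$, $[P]_\epsilon$, and hence $\FLUX$ unchanged, and it
can only increase $[\BM\otimes\BM/\RHO]_\epsilon$. All properties proved so far
are therefore preserved. Moreover, now $E(t)=\bar E\GS E_\nu(t)$ for all $t$,
which gives \ref{I:EPS} and \ref{I:NU}.
\end{proof}

\begin{remark}
The energy in Definition~\ref{D:DISSI} includes a contribution from $x=\infty$,
which the vague topology does not see. Formula \eqref{E:FILL} records the
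missing energy there. It is the analogue of a familiar device on the torus,
where one adds a spatially constant pressure defect; compare \cite{BFH}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minimal Acceleration}\label{S:MA}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
On $\RLX$ we consider the functional
\[
  J(\epsilon,\nu) := \int_Q e^{-t}\,\TRACE\FLUX(dt,dx).
\]
It is finite by \eqref{E:TRACE}. It is vaguely lower semicontinuous because it
integrates non-negative continuous functions against $\epsilon$ and $\nu$. By
Proposition~\ref{P:EXIST} it has a minimizer, which Lemma~\ref{L:COMPLETE} turns
into some $(\check\epsilon,\check\nu)\in S$ with the same flux. Any
$(\epsilon,\nu)\in S$ restricts to an element of $\RLX$ by
Remark~\ref{R:RESTRICT}, and restriction does not increase $\TRACE\FLUX$. Hence
\[
  \int_0^\infty e^{-t}a(t|\check\epsilon,\check\nu)\,dt
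    = \min_\RLX J
    \LS \int_0^\infty e^{-t}a(t|\epsilon,\nu)\,dt.
\]
If $(\epsilon,\nu)\PREC(\check\epsilon,\check\nu)$, this forces
$a(t|\epsilon,\nu)=a(t|\check\epsilon,\check\nu)$ for a.e.\ $t$. If
$(\check\epsilon,\check\nu)\PREC(\epsilon,\nu)$, there is nothing to prove.
\end{proof}

\begin{remark}
The same proof gives a minimal element below any prescribed
$(\epsilon^0,\nu^0)\in S$. One minimizes $J$ over the non-empty closed subset of
$\RLX$ on which $\TRACE\FLUX(I\times\R^d)\LS\int_Ia(t|\epsilon^0,\nu^0)\,dt$ for
all relatively open $I\subset[0,\infty)$.
\end{remark}

\begin{remark}
We neither use nor claim compactness of $S$ itself. To pass to the limit along a
sequence in $S$ with the test function $\zeta(x)=x$, one would need tightness of
the measures $|x|\,|\BM_t|\,dx$, which \eqref{E:MOMENT} alone does not provide.
In our proof, unbounded test functions enter only after the minimizer has been
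chosen.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
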